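\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\Finf}{F_\infty}
\newcommand{\Fsep}{F_\infty^{\mathrm{sep}}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Af}{\mathbb{A}^{\mathrm{f}}_F}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Malg}{\mathcal{M}^{\mathrm{alg}}}
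\newcommand{\OM}{\overline{M}}
\newcommand{\an}{\mathrm{an}}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\setminus\smallsetminus

\begin{document}

\title{Drinfeld modular forms of arbitrary rank:\\
A short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basson, Breuer and Pink proved that analytic Drinfeld modular forms are the same as
sections of an invertible sheaf on the Satake compactification. We give a short proof
of their theorem, for every coefficient ring, rank, level and weight, which needs no
description of the boundary. The main step is a bound for a modular form in terms of
the shortest vector of a lattice. It follows from a maximum principle in one variable
and the pigeonhole principle.
\end{abstract}

\tableofcontents

\section*{Introduction}

There are two definitions of a Drinfeld modular form of rank $r$ and weight~$k$. The
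analytic one \cite{BBP1} asks for a holomorphic function on the period domain
$\Omega^r$ which transforms correctly under an arithmetic group, and whose
$u$-expansions have no negative terms. The algebraic one \cite{Pink} asks for a section
of the $k$-th power of an ample sheaf $\CL$ on the Satake compactification $\OM$ of a
Drinfeld modular variety. Basson, Breuer and Pink \cite[Thm.\,10.9]{BBP2} showed that
the two definitions agree. It follows that the analytic forms of given weight and level
make up a space of finite dimension.

Their proof works at the boundary. It rests on the analytic construction of $\OM$ by
Kapranov \cite{Kapranov} for $A=\mathbb{F}_q[t]$ and by H\"aberli \cite{Haeberli} for
all~$A$, and on H\"aberli's comparison of that construction with the algebraic one.
These results supply \'etale charts with coordinate $u$ which cover the boundary outside
codimension~$2$. The analytic family of Drinfeld modules is extended over the charts
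and matched with the algebraic family, and the Hartogs principle and GAGA finish the
argument. The authors suggest in \cite[Rem.\,9.4]{BBP2} that sufficient charts might be
obtained without \cite{Kapranov} and \cite{Haeberli}.

\medskip
In this article we prove the same result, Theorem \ref{Main}, without any charts. Let
$\mu(\omega)$ be the length of a shortest non-zero vector in the lattice attached
to~$\omega$. Theorem \ref{Bound} says that a weak modular form $f$ of weight $k$ is a
modular form if and only if
\[
\mu(\omega)^k\,|f(\omega)|\quad\text{is bounded on }\Omega^r.
\]
The reason is as follows. A lattice of large covolume consists of widely separated
layers parallel to a rational hyperplane. If we keep the layer through $0$ fixed and move
the others, then $f$ becomes a function of one variable which is bounded at infinity. By
the maximum principle, it is enough to estimate $f$ when the layers are close together.
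Repeating this, we reach lattices of bounded covolume with no short vectors, and these
come from a single affinoid.

The function $\mu^k|f|$ is, up to a constant, the norm of $f$ for a metric on $\CL^k$
which is visibly defined on all of~$\OM$. So Riemann's extension theorem and GAGA make
$f$ algebraic. Apart from these two general theorems, we need only standard facts from
algebraic and rigid geometry, the constructions that enter the statement, and the
ampleness of~$\CL$. We use no analytic compactification, no degenerating analytic
family, and no information on the boundary strata or their dimensions.

\medskip
The closest earlier result on boundedness is due to Gekeler
\cite[Thm.\,7.9]{Gekeler4}. For $A=\mathbb{F}_q[t]$ he characterises the sections over
the normalisation of his Eisenstein compactification as the weak modular forms whose
conjugates are all bounded on a fundamental domain. The idea of testing algebraicity by a
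global bound is taken from there. In \cite{Gekeler7} he treats general~$A$, defining
modular forms by a continuity condition at all boundary strata. Baker \cite{Baker} also
works with a continuity condition; he embeds his forms into those of \cite{BBP1} and
obtains a bijection on cusp forms. Like both authors, we view modular forms as
homogeneous functions of lattices. Our contribution is the direct passage from the
condition of \cite{BBP1}, which concerns only one variable at a time, to the global
bound. The devices used for it are classical ones of Phragm\'en--Lindel\"of, Minkowski
and Mahler, and we prove the versions that we need.

\subsubsection*{Outline of this paper}

Section \ref{Sec:Setup} recalls the two definitions and states the results that we quote.
In Section \ref{Sec:Lines} we restrict modular forms to lines and prove the maximum
principle. Section \ref{Sec:Bound} establishes the global bound.

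In Section \ref{Sec:Comp} we deduce the comparison theorem for fine level. One point
needs care there: the variety $\OM$ is normal over an imperfect field, which does not
by itself make it normal over~$\Cinf$. This is dealt with in Lemma \ref{Descent}.
Section \ref{Sec:Fin} treats arbitrary level and records the finite dimensionality.

\section{Modular forms and moduli spaces}
\label{Sec:Setup}

Let $F$ be a global function field with constant field $\mathbb{F}_q$, let $\infty$ be a
place of~$F$, and let $A\subset F$ be the ring of functions with no pole
outside~$\infty$. Write $\Finf\supset\Oinf\supset\Fm$ for the completion at~$\infty$, its
valuation ring and the maximal ideal, and $\Cinf$ for the completed algebraic closure
of~$\Finf$. Put $Q:=\#(\Oinf/\Fm)$, and give a uniformiser the absolute value $Q^{-1}$.
For a vector $x$ we denote by $|x|$ the maximum norm. For $z\in\Cinf$ and
$V\subset\Cinf$ we put $d(z,V):=\inf_{v\in V}|z-v|$. A subgroup $H\subset\Cinf$ is
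\emph{strongly discrete} if it has finitely many points in each disc. It is then the
kernel of the surjective additive entire function
$e_H(z):=z\prod_{0\ne v\in H}(1-z/v)$.

\medskip
We begin with the analytic definition, following \cite{BBP1}. Elements of $\Finf^r$ are
rows unless we say otherwise. Let $\Psi^r$ be the set of columns $\omega\in\Cinf^r$ with
$\Finf$-linearly independent entries, and $\Omega^r\subset\Psi^r$ the subset where
$\omega_r=1$. (In \cite{BBP1} the last entry is an arbitrary constant $\xi\ne0$, which
amounts to a rescaling.) The rigid analytic space $\Omega^r$ is admissibly covered by the
affinoids
\[
\Omega^r_n\ :=\ \bigl\{\omega\in\Omega^r \bigm|
|x\omega|\ge Q^{-n}|x|\,|\omega|\text{ for all }x\in\Finf^r\bigr\},\qquad n\ge1;
\]
see \cite[\S1]{SS}. Once a weight $k\in\mathbb{Z}$ is given, we extend each function $f$
on $\Omega^r$ to $\Psi^r$ by the rule $f(c\omega)=c^{-k}f(\omega)$ for
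$c\in\Cinf^\times$. The function $f|_k\gamma$ of \cite{BBP1} is then simply
$\omega\mapsto f(\gamma\omega)$. For an arithmetic subgroup $\Gamma<\GL_r(F)$, the space
$\CW_k(\Gamma)$ of \emph{weak modular forms} consists of the holomorphic functions on
$\Omega^r$ with $f(\gamma\omega)=f(\omega)$ for all $\gamma\in\Gamma$.

Suppose that $r\ge2$. For $\gamma\in\GL_r(F)$ let $\Lambda_\gamma$ be the group of
$v\in F^{r-1}$ with
$\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)\in\gamma^{-1}\Gamma\gamma$.
It is commensurable with $A^{r-1}$. By \cite[\S5]{BBP1}, each $f\in\CW_k(\Gamma)$ has
\emph{$u$-expansions}
\begin{equation}\label{uExp}
f\Bigl(\gamma\binom{z}{\omega'}\Bigr)\ =\ \sum_{n\in\mathbb{Z}}f_{\gamma,n}(\omega')\,u^n,
\qquad u:=e_{\Lambda_\gamma\omega'}(z)^{-1}.
\end{equation}
The $f_{\gamma,n}$ are holomorphic on $\Omega^{r-1}$, and for each fixed
$\omega'\in\Omega^{r-1}$ the equality holds for all small $u\ne0$. One calls $f$ a
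\emph{modular form} if $f_{\gamma,n}=0$ for all $\gamma\in\GL_r(F)$ and all $n<0$. For
$r=1$ there is no condition. The space of modular forms is denoted by $\CM_k(\Gamma)$.

\medskip
We turn to the algebraic definition. Let $\hat A$ be the profinite completion of $A$ and
$\Af:=\hat A\otimes_AF$. For an open compact subgroup $K<\GL_r(\hat A)$ let
$M=M^r_{A,K}$ be the Drinfeld modular variety over~$F$. Its field of constants $F_K$ is a
finite separable extension of~$F$. If $K$ is the principal congruence subgroup $K(N)$ for
an ideal $0\ne N\subsetneq A$, then $M$ is the fine moduli space of Drinfeld $A$-modules of
rank $r$ with a level $N$ structure. In general it is the quotient of such a space by
$K/K(N)$.

Until Section \ref{Sec:Fin} we assume that $K$ is \emph{fine}, that is, unipotent modulo
some maximal ideal of~$A$. Then $M$ is smooth, and the universal family descends to a
Drinfeld module $(E,\phi)$ over~$M$ \cite[\S1]{Pink}. The \emph{Satake compactification}
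$\OM$ of \cite[Thm.\,4.2]{Pink} is a normal integral projective variety over $F$ in which
$M$ is open and dense. Over it $(E,\phi)$ extends to a generalised Drinfeld module
$(\bar E,\bar\phi)$, each fibre of which is a Drinfeld module of some rank between $1$
and~$r$. The invertible sheaf $\CL:=(\operatorname{Lie}\bar E)^\vee$ is ample
\cite[Thm.\,5.3]{Pink}, and the space of \emph{algebraic modular forms} is
\[
\Malg_k(M^r_{A,K})\ :=\ H^0(\OM,\CL^k).
\]
We keep the letter $\CL$ after base change, normalisation and analytification.

\medskip
The two sides are linked by Drinfeld's uniformisation \cite[\S6]{Drinfeld}, which we
state in the conventions of \cite[\S8]{BBP2}. For $g\in\GL_r(\Af)$ put
\[
L_g:=\hat A^rg^{-1}\cap F^r\qquad\text{and}\qquad\Gamma_g:=\GL_r(F)\cap gKg^{-1}.
\]
The group $\Gamma_g$ has finite index in the stabiliser of $L_g$ and acts freely and
discontinuously on~$\Omega^r$. The lattice $L_g\omega\subset\Cinf$ defines a Drinfeld
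module $\psi^{L_g\omega}$ through the equation
$\psi^{L_g\omega}_a(e_{L_g\omega}(z))=e_{L_g\omega}(az)$. Choose $N$ with $K(N)<K$. The
isomorphism $N^{-1}A^r/A^r\cong N^{-1}L_g/L_g$ induced by $g^{-1}$, followed by
$\ell\mapsto e_{L_g\omega}(\ell\omega)$, is a level $N$ structure. These data determine a
point of $M^r_{A,K(N)}$, and hence a point $\pi_g(\omega)\in M(\Cinf)$ together with an
isomorphism
\begin{equation}\label{Triv}
(E,\phi)_{\pi_g(\omega)}\ \cong\ (\Ga,\psi^{L_g\omega}),
\end{equation}
both depending holomorphically on $\omega\in\Omega^r$. The uniformisation theorem says
that $\pi_g$ induces an isomorphism $\Gamma_g\backslash\Omega^r\cong M_g^\an$ for a
connected component $M_g$ of $M\otimes_F\Cinf$. Each component occurs exactly once as $g$
runs through representatives $g_1,\dots,g_n$ of $\GL_r(F)\backslash\GL_r(\Af)/K$. The
closures $\OM_{g_i}$ are the connected components of $\OM\otimes_F\Cinf$, and
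$\OM_g=\OM\otimes_{F_K}\Cinf$ for an embedding $F_K\hookrightarrow\Cinf$ determined
by~$g$.

The isomorphism (\ref{Triv}) trivialises $\pi_g^*\CL$. A section $s$ of $\CL^k$ therefore
pulls back to a function $\pi_g^*s$, to which we assign the weight~$k$.

\begin{Lem}\label{Weak}
\begin{itemize}
\item[(a)] The map $\pi_g^*$ is an isomorphism from $H^0(M_g^\an,\CL^k)$ to
$\CW_k(\Gamma_g)$.
\item[(b)] If $s\in H^0(M,\CL^k)$, and the entries of $\omega\in\Psi^r$ lie in a finite
extension $F'$ of~$\Finf$, then $(\pi_g^*s)(\omega)\in F'$.
\end{itemize}
\end{Lem}

\begin{proof}
Sections on the quotient are invariant sections on~$\Omega^r$. For $\gamma\in\Gamma_g$
and $\omega\in\Omega^r$ write $\gamma\omega=c\eta$ with $\eta\in\Omega^r$. Then
$L_g\eta=c^{-1}L_g\omega$, so the isomorphisms (\ref{Triv}) at $\omega$ and $\eta$ differ by
the factor $c^{-1}$. On $\CL^k$ this factor becomes~$c^k$. Invariance thus means
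$f(\eta)=c^kf(\omega)$, that is, $f(\gamma\omega)=f(\omega)$. This proves (a).

In (b) we may assume that $\omega_r=1$. As $F'$ is complete, the Drinfeld module
$\psi^{L_g\omega}$ and its level structure are defined over~$F'$. By the moduli property,
so are the point $\pi_g(\omega)$ and the isomorphism (\ref{Triv}).
\end{proof}

Finally, we quote two general theorems of rigid analytic geometry over~$\Cinf$.

\begin{Thm}\label{General}
\begin{itemize}
\item[(a)] {\rm(Riemann extension, \cite[\S3]{Bartenwerfer}; see also
\cite[Thm.\,2.6]{Hansen}.)} Let $Z$ be a nowhere dense closed analytic subset of a normal
affinoid space~$U$. Then each bounded holomorphic function on $U\setminus Z$ has a unique
holomorphic extension to~$U$.
\item[(b)] {\rm(GAGA, \cite[Satz 4.7]{Koepf}.)} A coherent sheaf on a projective variety
has the same global sections as its analytification.
\end{itemize}
\end{Thm}

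For $r=1$ the variety $M=\OM$ is finite, and Theorem \ref{Main} below is just
Lemma \ref{Weak}~(a). In its proof we therefore assume that $r\ge2$.

\section{Behaviour on vertical lines}
\label{Sec:Lines}

The \emph{vertical line} attached to $\gamma\in\GL_r(F)$ and $\omega'\in\Psi^{r-1}$ is the
family of points
\[
\omega(z)\ :=\ \gamma\binom{z}{\omega'}\ \in\ \Psi^r
\qquad\text{for }z\in\Cinf\setminus V,\quad\text{where }V:=\Finf^{r-1}\omega'.
\]
Let $\lambda$ be the first column of~$\gamma$. For $x\in\Finf^r$ write
$x\gamma=(x\lambda,x')$, so that $x\,\omega(z)=(x\lambda)z+x'\omega'$. This shows that
\begin{equation}\label{Layers}
\begin{aligned}
&x\,\omega(z)\text{ is independent of $z$ if }x\lambda=0,\quad\text{and}\\
&\inf\bigl\{|x\,\omega(z)|\bigm|x\in\Finf^r,\ x\lambda=y\bigr\}\ =\ |y|\cdot d(z,V)
\quad\text{for all }y\in\Finf.
\end{aligned}
\end{equation}
Thus $d(z,V)$ measures the distance between the layers $x\lambda=\text{const}$.

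\begin{Lem}\label{Exp}
For a strongly discrete subgroup $H\subset\Cinf$ we have $|e_H(z)|\ge d(z,H)$. If
$|z|<|v|$ for all $0\ne v\in H$, then $|e_H(z)|=|z|$.
\end{Lem}

\begin{proof}
After translating $z$ by $H$ we may assume that $|z|=d(z,H)$. For $0\ne v\in H$ we then
have $|v|\le\max\{|z|,|z-v|\}=|z-v|$, so that $|1-z/v|\ge1$. In the second assertion all
these factors have absolute value~$1$.
\end{proof}

The next criterion is a form of one in \cite[\S5]{BBP1}.

\begin{Lem}\label{Lines}
On a vertical line with $\omega'\in\Omega^{r-1}$, the parameter $u$ of (\ref{uExp}) tends to
$0$ if and only if $d(z,V)\to\infty$. A weak modular form $f$ is a modular form if and only
if, on each vertical line, $f(\omega(z))$ remains bounded as $d(z,V)\to\infty$.
\end{Lem}

\begin{proof}
Put $H:=\Lambda_\gamma\omega'\subset V$. By Lemma \ref{Exp} we have $|u|^{-1}\ge d(z,V)$.
Conversely $V/H$ is compact, so a set on which $d(z,V)$ is bounded lies in the sum of $H$
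and a disc, and $u^{-1}=e_H(z)$ is bounded on it. This proves the first assertion. For the
second we may rescale $\omega'$ to lie in $\Omega^{r-1}$. It remains to recall that, by
Cauchy's inequalities, a Laurent series on a punctured disc is bounded near $0$ exactly when
it has no negative terms.
\end{proof}

\begin{Prop}[Maximum principle]\label{Max}
Let $V\subset\Cinf$ be a finite dimensional $\Finf$-subspace, and let $\Phi$ be a
holomorphic function on $\Cinf\setminus V$ which remains bounded as $d(z,V)\to\infty$. Then
for each $z_0$ with $d(z_0,V)\ge1$ we have
\[
|\Phi(z_0)|\ \le\ S:=\sup\bigl\{|\Phi(z)|\bigm|d(z,V)=1\bigr\}.
\]
\end{Prop}

\begin{proof}
Choose $C$ such that $|\Phi(z)|\le C$ whenever $d(z,V)$ is large. The absolute values of
the non-zero elements of $V$ form finitely many cosets of $Q^{\mathbb{Z}}$. Hence there are
arbitrarily large $R\in|\Cinf^\times|$ which do not occur among them. Take such an
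$R>|z_0|$. On the circle $|z|=R$ we have $d(z,V)=R$, and so $|\Phi|\le C$ there if $R$ is
large. Cover the compact set $\{v\in V\mid|v|\le R\}$ by finitely many disjoint open unit
discs with centres $v_i$ in that set. Then
\[
U\ :=\ \bigl\{z\bigm||z|\le R,\ d(z,V)\ge1\bigr\}
\ =\ \bigl\{z\bigm||z|\le R,\ |z-v_i|\ge1\text{ for all }i\bigr\}
\]
is an affinoid containing~$z_0$.

Any holomorphic function $G\ne0$ on $U$ attains its maximum $\|G\|$ at a point where
$|z|=R$ or $d(z,V)=1$. To see this, use the Mittag-Leffler expansion \cite[\S2.2]{FvdP}
\[
G\ =\ \alpha_0+\sum_{m\ge1}\alpha_mz^m+\sum_i\sum_{m\ge1}\alpha_{i,m}(z-v_i)^{-m},
\qquad\|G\|=\max\bigl\{|\alpha_0|,\,|\alpha_m|R^m,\,|\alpha_{i,m}|\bigr\}.
\]
If the maximum is attained at a point with $|z|<R$ and $d(z,V)>1$, then all non-constant
terms are smaller than $\|G\|$ at that point, so $|\alpha_0|=\|G\|$. But $\alpha_0$ is the
constant Laurent coefficient of $G$ on the circle $|z|=R$, so the maximum is attained on that
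circle as well.

Apply this to $G=\Phi^n/z$ for $n\ge1$. Since $|z|\ge1$ on~$U$, we obtain
$|\Phi(z_0)|^n/|z_0|\le\max\{S^n,C^n/R\}$. Letting $R\to\infty$ gives
$|\Phi(z_0)|\le|z_0|^{1/n}S$. Now let $n\to\infty$.
\end{proof}

\section{A global bound}
\label{Sec:Bound}

Fix a finitely generated $A$-submodule $L\subset F^r$ of rank~$r$, and a subgroup $\Gamma$ of
finite index in $\GL(L):=\{\gamma\in\GL_r(F)\mid L\gamma=L\}$. Normalise the Haar measure on
rows, and likewise on columns, by $\vol(\Fm^{\oplus r})=1$. For $\omega\in\Psi^r$ put
\[
\mu(\omega):=\min_{0\ne\ell\in L}|\ell\omega|,\qquad
B_\omega:=\bigl\{x\in\Finf^r\bigm||x\omega|<1\bigr\},\qquad
D(\omega):=\vol(B_\omega)^{-1}.
\]
One should think of $D(\omega)$ as the covolume of the lattice $L\omega$. Since
$x\mapsto|x\omega|$ is a norm, $B_\omega$ is a compact open $\Oinf$-submodule of $\Finf^r$.
So we can choose $h=h_\omega\in\GL_r(\Finf)$ with $B_\omega h=\Fm^{\oplus r}$. Then
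\begin{equation}\label{hOmega}
D(\omega)=|\det h|\qquad\text{and}\qquad
|xh|\ \le\ |x\omega|\ \le\ Q\,|xh|\quad\text{for all }x\in\Finf^r.
\end{equation}
Indeed, it suffices to check the inequalities when $|xh|=1$, and then $x\notin B_\omega$
while $\Fm x\subset B_\omega$.

The first lemma is a version of Mahler's compactness criterion.

\begin{Lem}\label{Mahler}
For any $c>0$, each $f\in\CW_k(\Gamma)$ is bounded on the set of $\omega\in\Psi^r$ with
$\mu(\omega)\ge1$ and $D(\omega)\le c$.
\end{Lem}

\begin{proof}
Take such an $\omega$ and put $h:=h_\omega$. All bounds, finite sets and compact sets below
are independent of~$\omega$. From $\mu(\omega)\ge1$ we get $Lh\cap\Fm^{\oplus r}=0$, and hence
\[
1\ \le\ [\Finf^r:Lh+\Fm^{\oplus r}]\ =\ \covol(Lh)\ \le\ c\cdot\covol(L).
\]
Fix a finite additive subgroup $T\subset A$ with more than $c\cdot\covol(L)$ elements. For
each standard basis vector $\varepsilon_i$, the pigeonhole principle gives $0\ne t_i\in T$ and
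$\ell_i\in L$ with $\ell_ih\in t_i\varepsilon_i+\Fm^{\oplus r}$. Let $\delta$ be the matrix
with rows $\ell_1,\dots,\ell_r$. As $|t_i|\ge1$, we have
\[
\delta h\ \in\ \diag(t_1,\dots,t_r)\cdot\GL_r(\Oinf).
\]
Thus $\delta\in\GL_r(F)$, and $\delta h$ lies in a compact subset of $\GL_r(\Finf)$.

The module $L\delta^{-1}$ contains $A^r$ with index
$\covol(A^r\delta h)/\covol(Lh)$, which is bounded. As $A$ has only finitely many ideals of
bounded index, there are only finitely many possibilities for $L\delta^{-1}$, and so for the
coset $\delta\GL(L)$. Therefore $\delta=\delta_0\gamma$ with $\gamma\in\Gamma$ and $\delta_0$
in a finite set, and $\gamma h$ lies in a compact subset of $\GL_r(\Finf)$.

Put $\eta:=\gamma\omega$. By (\ref{hOmega}) applied to $x\gamma$, the ratio $|x\eta|/|x|$ for
$x\ne0$ lies between two positive constants. In particular so do $|\eta|$ and $|\eta_r|$, and
$\eta/\eta_r$ belongs to a fixed affinoid $\Omega^r_n$. Since $f$ is bounded on that affinoid,
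the value $f(\omega)=f(\eta)=\eta_r^{-k}f(\eta/\eta_r)$ is bounded.
\end{proof}

The second lemma lowers the covolume. Let $L^\vee$ be the dual lattice, consisting of the
columns $\lambda$ over $F$ with $L\lambda\subset A$, and put $c_0:=\covol(L^\vee)$.

\begin{Lem}\label{Lower}
Let $f\in\CM_k(\Gamma)$, and let $\omega\in\Psi^r$ satisfy $\mu(\omega)\ge1$ and
$D(\omega)>c_0$. Then
\[
|f(\omega)|\ \le\ \sup\bigl\{|f(\eta)|\bigm|\eta\in\Psi^r,\ \mu(\eta)\ge1,\
D(\eta)\le D(\omega)/Q\bigr\}.
\]
\end{Lem}

\begin{proof}
Put $h:=h_\omega$. The group of columns $h\,\Fm^{\oplus r}$ has volume $D(\omega)>c_0$, so it
does not inject into the quotient by~$L^\vee$. It therefore contains a non-zero
$\lambda\in L^\vee$; this is Minkowski's argument. By (\ref{hOmega}) we have
\[
|x\lambda|\ \le\ |xh|\cdot|h^{-1}\lambda|\ \le\ |x\omega|/Q\qquad\text{for all }x\in\Finf^r.
\]
Choose $\gamma\in\GL_r(F)$ with first column $\lambda$ and write
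$\gamma^{-1}\omega=\binom{z_0}{\omega'}$. Then $\omega$ is the point $\omega(z_0)$ on the
vertical line attached to $\gamma$ and~$\omega'$, and (\ref{Layers}) with $y=1$ shows that
$d(z_0,V)\ge Q$. By Lemma \ref{Lines}, Proposition \ref{Max} applies to
$\Phi(z):=f(\omega(z))$. So it suffices to show that each $\eta=\omega(z)$ with $d(z,V)=1$
satisfies $\mu(\eta)\ge1$ and $D(\eta)\le D(\omega)/Q$. Both follow from (\ref{Layers}).

First let $0\ne\ell\in L$. If $\ell\lambda=0$, then $|\ell\eta|=|\ell\omega|\ge1$. Otherwise
$\ell\lambda$ is a non-zero element of~$A$, and $|\ell\eta|\ge|\ell\lambda|\ge1$. Thus
$\mu(\eta)\ge1$.

Next, the groups $B_\eta$ and $B_\omega$ have the same intersection with the kernel of the map
$x\mapsto x\lambda$. The image of $B_\eta$ under this map is $\{y\mid|y|<1\}=\Fm$. The image of
$B_\omega$ is $\{y\mid|y|\,d(z_0,V)<1\}$, which is contained in~$\Fm^2$. Hence
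$\vol(B_\eta)\ge Q\cdot\vol(B_\omega)$.
\end{proof}

\begin{Thm}\label{Bound}
A weak modular form $f\in\CW_k(\Gamma)$ is a modular form if and only if the function
$\mu^k|f|$ is bounded on~$\Omega^r$.
\end{Thm}

\begin{proof}
The function $\mu^k|f|$ on $\Psi^r$ is invariant under scaling by $\Cinf^\times$, so we may
work on~$\Psi^r$. Suppose that $f$ is a modular form. By Lemma \ref{Mahler} there is a
constant $C$ such that $|f|\le C$ wherever $\mu\ge1$ and $D\le c_0$. By Lemma \ref{Lower} and
induction on~$n$, the same inequality holds wherever $\mu\ge1$ and $D\le Q^nc_0$. It therefore
holds wherever $\mu\ge1$. As each point can be scaled to have $\mu=1$, we get $\mu^k|f|\le C$
everywhere.

Conversely, suppose that $\mu^k|f|$ is bounded, and consider a vertical line. The non-zero
elements of the fractional ideal $L\lambda$ are bounded away from~$0$. So by (\ref{Layers})
the values $|\ell\,\omega(z)|$ for $\ell\in L$ with $\ell\lambda\ne0$ tend to infinity uniformly
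as $d(z,V)\to\infty$. Those with $\ell\lambda=0$ do not depend on~$z$, and there are such
$\ell\ne0$ because $r\ge2$. Hence $\mu(\omega(z))$ is eventually constant, and $f(\omega(z))$
remains bounded. By Lemma \ref{Lines}, $f$ is a modular form.
\end{proof}

\section{The comparison isomorphism}
\label{Sec:Comp}

Fix $g\in\GL_r(\Af)$ and abbreviate $L:=L_g$, $\Gamma:=\Gamma_g$, $\pi:=\pi_g$, $Y:=M_g$ and
$X:=\OM_g$. Let $\Fsep$ be the separable closure of $\Finf$ in~$\Cinf$. It is dense in $\Cinf$
and a separable extension of~$F$. As normality is preserved by separable field extensions,
$\OM\otimes_F\Fsep$ is normal. Its components are geometrically irreducible, because $\Fsep$ is
separably closed. Thus $Y\subset X$ arises by base change from an inclusion $Y_0\subset X_0$ of
normal integral varieties over~$\Fsep$. Since $Y_0$ is smooth, $X$ is integral, and its
normalisation $\tilde X$ contains $Y$ as a dense open subset.

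We first put a metric on~$\CL^k$. Fix a non-constant $a\in A$ and write
\[
\bar\phi_a\ =\ a\cdot\Bigl(1+\sum_{i\ge1}c_i\tau^i\Bigr)
\qquad\text{with }c_i\in H^0(\OM,\CL^{q^i-1}),
\]
where $\tau$ is the $q$-power Frobenius and the sum is finite. The $c_i$ have no common zero,
because each fibre of $(\bar E,\bar\phi)$ has positive rank. For a local generator $\sigma$ of
$\CL$ on $\tilde X^\an$ and a local section $s$ of~$\CL^k$, define the real-valued functions
\begin{equation}\label{Metric}
\rho_\sigma\ :=\ \max_i\,\bigl|c_i/\sigma^{q^i-1}\bigr|^{1/(q^i-1)}
\qquad\text{and}\qquad\|s\|\ :=\ \rho_\sigma^{-k}\cdot|s/\sigma^k|.
\end{equation}
The second does not depend on~$\sigma$.

\begin{Lem}\label{Newton}
For $s\in H^0(Y^\an,\CL^k)$ and $\omega\in\Omega^r$ we have
\[
\|s\|(\pi(\omega))\ =\ |a|^{-k}\,\mu(\omega)^k\,|(\pi^*s)(\omega)|.
\]
\end{Lem}

\begin{proof}
By (\ref{Triv}) we have
$\psi^{L\omega}_a(z)/(az)=1+\sum_i(\pi^*c_i)(\omega)\,z^{q^i-1}$. The roots of this polynomial
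are the numbers $e_{L\omega}(\ell\omega/a)$ for $\ell\in L\setminus aL$. By Lemma \ref{Exp}
they have absolute value at least $\mu(\omega)/|a|$, with equality if
$|\ell\omega|=\mu(\omega)$. The first slope of the Newton polygon therefore gives
$\max_i|(\pi^*c_i)(\omega)|^{1/(q^i-1)}=|a|/\mu(\omega)$. Insert this in (\ref{Metric}).
\end{proof}

\begin{Lem}\label{Normalised}
The map $\pi^*$ is an isomorphism from $H^0(\tilde X,\CL^k)$ to $\CM_k(\Gamma)$.
\end{Lem}

\begin{proof}
By Lemma \ref{Weak}~(a), Theorem \ref{Bound} and Lemma \ref{Newton}, modular forms correspond
to the sections $s\in H^0(Y^\an,\CL^k)$ for which $\|s\|$ is bounded. As $\tilde X$ is normal
and projective, $\tilde X^\an$ has a finite admissible covering by normal affinoids $U$ on
which $\CL$ has a generator~$\sigma$. The functions $c_i/\sigma^{q^i-1}$ generate the unit ideal
on~$U$, so $\rho_\sigma$ lies between two positive constants there. Thus $\|s\|$ is bounded if
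and only if $s/\sigma^k$ is bounded on $U\cap Y^\an$ for each~$U$. By
Theorem \ref{General}~(a) this holds if and only if $s$ extends to $\tilde X^\an$, and the
extension is then unique. Theorem \ref{General}~(b) completes the proof.
\end{proof}

It remains to remove the normalisation.

\begin{Lem}\label{Descent}
The inclusion $H^0(X,\CL^k)\subset H^0(\tilde X,\CL^k)$ is an equality.
\end{Lem}

\begin{proof}
Let $s\in H^0(\tilde X,\CL^k)$. Write $s|_Y=\sum_{j=1}^mb_js_j$ with $s_j\in H^0(Y_0,\CL^k)$ and
with $b_j\in\Cinf$ linearly independent over~$\Fsep$. Then $f:=\pi^*s$ is a modular form and the
$f_j:=\pi^*s_j$ are weak modular forms. We claim that each $f_j$ is a modular form. The
coefficients in (\ref{uExp}) are continuous in~$\omega'$. So it suffices to show that the
$u$-expansion of $f_j$ has no negative terms on any vertical line for which
$\omega'\in\Omega^{r-1}$ has entries in the dense subfield~$\Fsep$. Fix such a line.

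First, $f_j$ has at worst a pole at $u=0$. Indeed, as $\CL$ is ample, $X_0\setminus Y_0$ is the
common zero locus of finitely many non-zero sections $t$ of a power of~$\CL$. For each of them,
$t^ns_j$ extends to $X_0$ when $n$ is large. By Lemma \ref{Normalised}, both $\pi^*t$ and
$(\pi^*t)^nf_j$ are then given on our line by power series in $u$ near $u=0$. The functions
$\pi^*t$ have no common zero, so for some $t$ the first series is non-zero. Hence $f_j$ is a
quotient of two convergent power series.

Secondly, $f_j$ is bounded along some sequence with $u\to0$. Choose $z_0\in\Fsep\setminus V$
and put $z_n:=a^nz_0$. Then $d(z_n,V)=|a|^nd(z_0,V)\to\infty$, so $u\to0$ by Lemma \ref{Lines}.
Each $s_j$ is the restriction of a finite $\Fsep$-linear combination of elements of
$H^0(M,\CL^k)$. Let $F'\subset\Fsep$ be the finite extension of $\Finf$ generated by the
coefficients of these combinations, the entries of~$\omega'$, and~$z_0$. By
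Lemma \ref{Weak}~(b), all values $f_j(\omega(z_n))$ lie in~$F'$. The function
$(y_j)\mapsto|\sum_jb_jy_j|$ is a norm on $(F')^m$, and as $F'$ is complete, it is equivalent to
the maximum norm. Since $f=\sum_jb_jf_j$ is bounded on the points $\omega(z_n)$, so is
each~$f_j$. This excludes a pole and proves the claim.

By Lemma \ref{Normalised}, each $s_j$ now extends to~$\tilde X$. Let $\Spec R\subset X_0$ be a
non-empty affine open subset on which $\CL$ is trivial, and view $s_j$ as an element of the
fraction field of~$R$. It satisfies a monic equation over $R\otimes_{\Fsep}\Cinf$. Applying an
$\Fsep$-linear map $\Cinf\to\Fsep$ with $1\mapsto1$ to this equation gives a monic equation
over~$R$. As $R$ is normal, it follows that $s_j\in R$. So each $s_j$ extends to~$X_0$, and $s$
comes from~$X$.
\end{proof}

We can now prove the theorem of Basson, Breuer and Pink \cite[Thm.\,10.9]{BBP2}.

\begin{Thm}\label{Main}
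Let $K$ be fine and $k\in\mathbb{Z}$. Then pullback under $\pi_g$, for any
$g\in\GL_r(\Af)$, and under $\pi_{g_1},\dots,\pi_{g_n}$ gives isomorphisms
\begin{align*}
\Malg_k(M^r_{A,K})\otimes_{F_K}\Cinf\ &\stackrel{\sim}{\longrightarrow}\ \CM_k(\Gamma_g),\\
\Malg_k(M^r_{A,K})\otimes_{F}\Cinf\ &\stackrel{\sim}{\longrightarrow}\
\bigoplus_{i=1}^n\CM_k(\Gamma_{g_i}).
\end{align*}
\end{Thm}

\begin{proof}
By flat base change the left hand sides are $H^0(\OM_g,\CL^k)$ and
$\bigoplus_iH^0(\OM_{g_i},\CL^k)$. Apply Lemmas \ref{Normalised} and \ref{Descent}.
\end{proof}

\begin{Rem}
Since $\CL$ is ample, Lemma \ref{Descent} for all $k$ implies that $\tilde X=X$. So the proof
also shows that the Satake compactification is geometrically normal.
\end{Rem}

\section{Arbitrary level and finiteness}
\label{Sec:Fin}

Let $K<\GL_r(\hat A)$ be any open compact subgroup, and choose $0\ne N\subsetneq A$ with
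$K(N)<K$. The group $K$ acts on level $N$ structures, and $\Malg_k(M^r_{A,K})$ is defined as
the space of $K$-invariants in $\Malg_k(M^r_{A,K(N)})$ \cite[Def.\,5.4]{Pink}. As in
\cite[\S\S10--11]{BBP2}, the remaining statements are formal consequences of the fine case.

\begin{Prop}
Theorem \ref{Main} remains true when $K$ is not fine.
\end{Prop}

\begin{proof}
For $\gamma\in\GL_r(F)$ and $\kappa\in K(N)$, the pairs $(\omega,g)$ and
$(\gamma\omega,\gamma g\kappa)$ define the same lattice with the same level structure. Thus
Theorem \ref{Main} for $K(N)$ says that $s\mapsto(\pi_g^*s)_g$ identifies
$\Malg_k(M^r_{A,K(N)})\otimes_F\Cinf$ with the space of all families $(f_g)_{g\in\GL_r(\Af)}$
of modular forms of weight $k$ such that
\[
f_{\gamma g\kappa}(\gamma\omega)\ =\ f_g(\omega)
\qquad\text{for all }\gamma\in\GL_r(F)\text{ and }\kappa\in K(N).
\]
For $\kappa\in K$, replacing $g$ by $g\kappa$ preserves $L_g$ and transforms the level structure
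by~$\kappa$. So the $K$-invariants are the families which satisfy the same relation for all
$\kappa\in K$. By Lemma \ref{Lines} the condition at infinity does not depend on the group, and
so such a family amounts to an element $(f_{g_i})_i$ of $\bigoplus_i\CM_k(\Gamma_{g_i})$. As
taking invariants commutes with $\otimes_F\,\Cinf$, this gives the second isomorphism. The ring
$F_K\otimes_F\Cinf$ is a product of copies of~$\Cinf$, one for each component, and the first
isomorphism is obtained by passing to the factor which belongs to~$M_g$.
\end{proof}

\begin{Cor}
For each congruence subgroup $\Gamma<\GL_r(F)$ the space $\CM_k(\Gamma)$ has finite dimension.
It vanishes if $k<0$ and $r\ge2$.
\end{Cor}

\begin{proof}
The group $\Gamma$ contains $\GL_r(F)\cap K(N)$ for some $0\ne N\subsetneq A$. By
Theorem \ref{Main} for $K(N)$ and $g=1$, the space $\CM_k(\Gamma)$ embeds in
$H^0(\OM_1,\CL^k)$. Here $\OM_1$ is an integral projective variety of dimension $r-1$, and $\CL$
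is ample.
\end{proof}

\end{document}
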